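\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Comparison theorems for good quotients via remainders of equations}
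\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christophersen and Kleppe compared the deformations, embedded and abstract, of a
good quotient by a linearly reductive group with the invariant deformations of a
coordinate ring. We give short proofs of both of their main theorems in full
generality. The deformed ring is constructed directly, by examining the
remainders that its equations leave over a small extension. No cotangent complex
or spectral sequence is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\mathbb P^n$ be a projective scheme with homogeneous coordinate
ring $S$. A first order deformation of $X$ in $\mathbb P^n$ also has a
homogeneous coordinate ring, which deforms $S$ unless some equation of $X$ fails
to lift. Evaluated on the deformed scheme, an equation of $X$ leaves a remainder.
This remainder is a function on the punctured cone, and it can be absorbed into
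the equation exactly when it lies in $S$. Our aim is to derive the comparison
theorems of Christophersen and Kleppe \cite{CK} from this observation.

For projective schemes such theorems go back to Schlessinger (\cite{Sc1},
\cite{Sc2}) and Kleppe \cite{Kl}, see also \cite{PS}. In \cite{CK} the punctured
cone is replaced by an open subset $X'\subseteq\Spec S$ having a good quotient $X$
by a linearly reductive group $G$. There are two main results:
\cite[Theorem 4.3]{CK} on the local Hilbert functor and \cite[Theorem 5.19]{CK} on
$\Def_X$. They are obtained by comparing tangent and obstruction spaces. This
requires the global cotangent complex, Laudal's cotangent cohomology with
supports, Ext sheaves with supports, and the spectral sequences relating these.
Ilten and Robins \cite[Remark 5.1.8]{IR} have since treated locally trivial
deformations through the Cox torsor, but we know of no other proof of the general
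theorems.

The embedded result is our Theorem \ref{hilb}. We write down the inverse of the
comparison map: pull a family back over the locus where the quotient is geometric
and smooth, and take its closure. One hypothesis of \cite{CK} is never needed.

The abstract result is Theorem \ref{def}. Over a small extension we first lift
$X'$ over a given lifting of $X$, and then find the lifting of $S$ among the
functions on the lifted $X'$. Both steps, like the embedded case, come down to
finding or correcting a remainder. Beyond standard facts on flatness and
smoothness, we use only long exact sequences, classes of module extensions and
\v{C}ech cocycles. No result of \cite{CK} is assumed.

The setting, the hypotheses, the Euler derivations and the passage through $X'$
are due to Christophersen and Kleppe. Recovering a deformation from the functions
on an open subset is an idea of Schlessinger \cite{Sc1}, see also \cite{Ar}.
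Describing liftings by linear maps on the ideal of a presentation is classical
(\cite{LS}, \cite[I.2]{Ko}). The extension \eqref{four} is a relative, equivariant
variant of the explicit obstructions of Koll\'ar \cite[I.2]{Ko} and Vistoli
\cite[Section 4]{Vi}. Our contribution is to show that these simple devices
suffice for the whole proof.

The ground field $k$ is algebraically closed. Its characteristic is arbitrary
until Section \ref{Defsec}, where it is $0$.

\section{Preliminaries}

\subsection{Deformations and liftings}

Fix a linearly reductive algebraic group $G$. All $G$-modules are rational. The
invariants form a functorial direct summand, and equivariant linear maps lift
along equivariant surjections. We write $\Gamma(W)$ for $H^0(W,\CO_W)$.

The letters $A$ and $B$ denote Artin local $k$-algebras with residue field $k$.
Let $\Def_X(A)$ be the set of isomorphism classes of deformations of a scheme $X$
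over $A$. For $X\subseteq Y$ closed, let $\Hilb_{X/Y}(A)$ be the set of $A$-flat
closed subschemes of $Y\times\Spec A$ with closed fibre $X$. If $G$ acts on an
algebra $S$, then $\Def^G_S(A)$ consists of the invariant deformations, that is,
deformations $S_A$ with a lift of the action, up to equivariant isomorphism (see
\cite{Ri} and the proof of \cite[Lemma 5.1]{CK}). If $S=R/I$ with $I$ a $G$-stable
ideal, then $\Def^G_{S/R}(A)$ consists of the $A$-flat quotients of $R\otimes A$
by $G$-stable ideals which reduce to $S$. \emph{Whenever $G$ acts, deformations
and their morphisms are taken to be equivariant unless we say otherwise.}

From now on $B\to A$ is a small extension, with kernel $k\eps\neq0$. A
\emph{lifting} of $S_A$ is a deformation $S_B$ with an identification
$S_B\otimes_BA=S_A$, and likewise for schemes. By the local criterion of flatness,
a $B$-algebra $S_B$ mapping onto $S_A$ is a lifting if and only if multiplication
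by $\eps$ gives an exact sequence
\begin{equation}\label{flat}
0\to S\xrightarrow{\ \eps\ }S_B\to S_A\to0 .
\end{equation}
The Five Lemma and induction on the length of the base give two consequences.
\begin{itemize}
\item[(F1)] A morphism of liftings is an isomorphism.
\item[(F2)] If restriction of functions from a scheme to an open subset is
injective, then it is injective in every deformation.
\end{itemize}

\subsection{Remainders}\label{remsec}

Let $S_A$ be a deformation of $S$, and let $p:P_B\to S_A$ be an equivariant
surjection from a flat $B$-algebra. Put
\[
P=P_B\otimes_Bk,\qquad I=\ker(P\to S),\qquad K=\ker p .
\]
Note that $\eps\in K$. Since $S_A$ is flat over $A$,
\begin{equation}\label{KI}
(K/\eps P_B)\otimes_Ak=I .
\end{equation}

Let $W\subseteq\Spec S$ be a $G$-stable open subset, $W_A$ the corresponding open
subscheme of $\Spec S_A$, and $W_B$ a lifting of $W_A$. Suppose that
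$u:P_B\to\Gamma(W_B)$ is an equivariant $B$-algebra map over $p$. Then $u(K)$ lies
in the kernel $\eps\Gamma(W)$ of $\Gamma(W_B)\to\Gamma(W_A)$.

\begin{definition}
The \emph{remainder} of $u$ is the equivariant $P_B$-linear map
$\rho_u:K\to\Gamma(W)$ given by $u(f)=\eps\rho_u(f)$.
\end{definition}

We have $\rho_u(\eps)=1$. The other choices of $u$ are the maps $u+\eps D$ with
$D\in\Der_k(P,\Gamma(W))^G$, and
\begin{equation}\label{change}
\rho_{u+\eps D}=\rho_u+D|_K .
\end{equation}
The first lemma concerns the case $W=\Spec S$.

\begin{lemma}\label{quot}
If $\rho:K\to S$ is equivariant and $P_B$-linear with $\rho(\eps)=1$, then
$P_B/\ker\rho$ is a lifting of $S_A$. If $S_B$ is any lifting and $u:P_B\to S_B$
lies over $p$, then $u$ induces $P_B/\ker\rho_u\simeq S_B$.
\end{lemma}

\begin{proof}
The kernel of $P_B/\ker\rho\to S_A$ is $K/\ker\rho$. The map $\rho$ identifies it
with $S$ and takes $\eps$ to $1$, so \eqref{flat} is exact. The second statement
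follows from (F1).
\end{proof}

\begin{lemma}\label{image}
Assume that $S\to\Gamma(W)$ is injective. Then $\rho_u$ induces an element
\[
\bar\rho_u\in\Hom_P(I,\Gamma(W)/S)^G,
\]
which vanishes if and only if $u(P_B)$ is a lifting of $S_A$. In that case $W_B$
is the restriction of $\Spec u(P_B)$ to $W$.
\end{lemma}

\begin{proof}
Since $\rho_u(\eps P_B)=S$, the map $\bar\rho_u$ exists by \eqref{KI}. By (F2) we
have $S_A\subseteq\Gamma(W_A)$. So $u(P_B)$ maps onto $S_A$, with kernel
$u(K)=\eps\rho_u(K)\supseteq\eps S$. Hence \eqref{flat} is exact for $u(P_B)$ if
and only if $\rho_u(K)=S$. For the last statement apply (F1), over $W$, to
$W_B\to\Spec u(P_B)$.
\end{proof}

\section{$G$-quadruples}

\subsection{Definitions}

We recall the setting of \cite[Section 3]{CK}.

\begin{definition}
A \emph{$G$-quadruple} $(X,Z,S,J)$ consists of
\begin{itemize}
\item[(i)] a finitely generated $k$-algebra $S$ with a $G$-action, and an ideal
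$J$ such that $\depth_JS\ge1$ and $X'=\Spec S\setminus V(J)$ is $G$-stable,
\item[(ii)] a good quotient $\pi:X'\to X$,
\item[(iii)] a closed subset $Z\subsetneq X$, with complement $U$, such that
$U'=\pi^{-1}(U)\to U$ is smooth of relative dimension $\dim G$ and a geometric
quotient.
\end{itemize}
We put $\CS=\pi_*\CO_{X'}$.
\end{definition}

Thus $\pi$ is affine and surjective, $\CS^G=\CO_X$, and each closed fibre over $U$
is a single orbit. As $\Spec S$ is affine and $\depth_JS\ge1$,
\begin{equation}\label{loc}
S\subseteq\Gamma(X'),\qquad H^1_J(S)=\Gamma(X')/S,\qquad
H^2_J(S)=H^1(X',\CO_{X'}) .
\end{equation}

Let $(Y,Z_Y,R,J)$ be a $G$-quadruple and $I\subseteq R$ a $G$-stable ideal. Put
$S=R/I$ and $\bar J=JS$, and assume $\depth_{\bar J}S\ge1$. The ideal sheaf
$(\pi_*\widetilde I)^G$ defines a closed subscheme $X\subseteq Y$. With
$Z=X\cap Z_Y$, one calls $(X,Z,S,\bar J)$ the \emph{$G$-subquadruple induced by
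$I$}. Here $U'=\Spec S\cap U'_Y$, where $U'_Y$ is the inverse image of
$U_Y=Y\setminus Z_Y$.

A deformation $S_A$ restricts to a deformation $X'_A$ of $X'$. The \emph{quotient}
of $X'_A$ is $X_A=(X,(\pi_*\CO_{X'_A})^G)$. It is a deformation of $X$, because
the invariants are a functorial direct summand. This defines the comparison maps
$\Def^G_S\to\Def_X$ and $\Def^G_{S/R}\to\Hilb_{X/Y}$.

\subsection{The geometric locus}

The Lie algebra $\fg$ of $G$ acts on $\CS$ by $\CO_X$-derivations, the \emph{Euler
derivations} of \cite{CK}. They give an equivariant $\CS$-linear map
\[
E:\Omega^1_{\CS/\CO_X}\to\CS\otimes\fg^*,\qquad E(df)(\xi)=\xi f .
\]
We put $\CQ=\coker E$.

\begin{lemma}\label{orbit}
Let $(X,Z,S,J)$ be a $G$-quadruple.
\begin{itemize}
\item[\textup{(i)}] A $G$-stable closed subscheme of $U'\times\Spec A$ is the
inverse image of a unique closed subscheme of $U\times\Spec A$, namely its
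quotient.
\item[\textup{(ii)}] In characteristic $0$, the map $E$ is an isomorphism over $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\in U'$ be a closed point and $F_x$ the fibre of $\pi$ through $x$. The
orbit map $G\to F_x$ is onto and $F_x$ is smooth, so this map is flat by generic
flatness and homogeneity. The orbit maps are the closed fibres of the morphism
\[
a:G\times U'\to U'\times_UU',\qquad (g,x)\mapsto(gx,x)
\]
of flat $U'$-schemes. By the fibrewise criterion $a$ is faithfully flat, and it
remains so over $A$. The two pull-backs of a $G$-stable ideal to
$(U'\times_UU')\times\Spec A$ agree after pulling back by $a$, hence they agree.
By faithfully flat descent, the ideal is extended from a unique ideal on
$U\times\Spec A$, which is its contraction and so its invariant part. This proves
(i).

In characteristic $0$ the orbit map is smooth, hence \'etale since
$\dim F_x=\dim G$. Its differential $\fg\to T_xF_x$ is the transpose of $E$ at
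$x$. As $E$ is a map of vector bundles on $U'$, this proves (ii).
\end{proof}

\section{Embedded deformations - $\Hilb_{X/Y}$}

\begin{theorem}\label{hilb}
Let $(X,Z,S,\bar J)$ be the $G$-subquadruple of $(Y,Z_Y,R,J)$ induced by $I$. If
\begin{equation}\label{hyp}
S\subseteq\Gamma(U')\quad\text{and}\quad\Hom_R(I,\Gamma(U')/S)^G=0,
\end{equation}
then $\Def^G_{S/R}\to\Hilb_{X/Y}$ is an isomorphism. In particular this holds if
\begin{itemize}
\item[\textup{(i)}] $H^0(X,\CS)\to H^0(U,\CS)$ is an isomorphism, and
\item[\textup{(ii)}] $\Hom_R(I,H^1_{\bar J}(S))^G=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (i) says that $\Gamma(X')=\Gamma(U')$, so (i) and (ii) imply \eqref{hyp}
by \eqref{loc}.

Assume \eqref{hyp}. Let $\Hilb^G_{U'/U'_Y}$ be the functor of $G$-stable
deformations of $U'$ in $U'_Y$, and consider
\[
\Def^G_{S/R}\xrightarrow{\ \alpha\ }\Hilb_{X/Y}
\xrightarrow{\ \beta\ }\Hilb^G_{U'/U'_Y} .
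\]
Here $\alpha$ is the comparison map and $\beta$ is pull-back by the flat map
$U'_Y\to Y$. By Lemma \ref{orbit} (i), these pull-backs do have closed fibre $U'$,
and $\beta\alpha$ is restriction to $U'_Y$. It suffices to show that $\beta$ is
injective and $\beta\alpha$ is bijective.

The inclusion $S\subseteq\Gamma(U')$ localizes, so $\CS$ and its subsheaf $\CO_X$
have no nonzero local sections supported in $Z$. By (F2), an embedded deformation
$X_A$ is the scheme-theoretic closure of its restriction to $U$. This restriction
is the quotient of $\beta(X_A)$, so $\beta$ is injective. In the same way $S_A$ is
the image of $R\otimes A$ in $\Gamma(U'_A)$, so $\beta\alpha$ is injective.

Let $U'_B\in\Hilb^G_{U'/U'_Y}(B)$. By induction on the length, its reduction
$U'_A$ is the restriction of some $S_A\in\Def^G_{S/R}(A)$. Apply Lemma \ref{image}
to the restriction map $u:R\otimes B\to\Gamma(U'_B)$. By \eqref{hyp} we have
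$\bar\rho_u=0$. So the image of $u$ belongs to $\Def^G_{S/R}(B)$ and restricts to
$U'_B$.
\end{proof}

\begin{remark}
Theorem 4.3 of \cite{CK} assumes (i), (ii) and $\mathcal H^1_Z(\CO_X)=0$. The
remark after it assumes \eqref{hyp} and
$\Hom_{\CO_Y}(\mathcal I,\mathcal H^1_Z(\CO_X))=0$, where $\mathcal I$ is the
ideal of $X$. In both versions the last condition can thus be omitted.
\end{remark}

\section{Abstract deformations - $\Def_X$}\label{Defsec}

Let $k$ have characteristic $0$, and let $(X,Z,S,J)$ be a $G$-quadruple. In the
first two subsections we fix a deformation $S_A$, with restriction $X'_A$ and
quotient $X_A$.

\subsection{From liftings of $X'$ to liftings of $S$}

For a polynomial ring $P$ with $S=P/I$ and an $S$-module $M$, recall that
\[
T^1(S/k;M)=\coker\bigl(\Der_k(P,M)\to\Hom_P(I,M)\bigr).
\]

\begin{proposition}\label{extend}
\leavevmode
\begin{itemize}
\item[\textup{(a)}] If $\Der_k(S,H^2_J(S))^G=0$ and $T^1(S/k;H^1_J(S))^G=0$, then
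every lifting $X'_B$ of $X'_A$ is the restriction of a lifting of $S_A$.
\item[\textup{(b)}] If $\Der_k(S,H^1_J(S))^G=0$, and $S^1_B$, $S^2_B$ are liftings
of $S_A$, then every isomorphism between the liftings of $X'_A$ that they induce
extends to an isomorphism $S^1_B\simeq S^2_B$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a finite-dimensional $G$-submodule $V\subseteq S_A$ generating the
$A$-algebra $S_A$. We use Section \ref{remsec} with $P_B=B\otimes\Sym V$ and
$W=X'$. Homomorphisms and derivations on $P_B$ are given freely by their values on
$V$, so equivariant ones lift along equivariant surjections.

(a) Let $\delta:\Gamma(X'_A)\to H^1(X',\CO_{X'})=H^2_J(S)$ be the connecting map
of
\[
0\to\CO_{X'}\xrightarrow{\ \eps\ }\CO_{X'_B}\to\CO_{X'_A}\to0 .
\]
It is $B$-linear and equivariant. It is also a derivation, since local lifts
$f_i,g_i$ of functions $f,g$ satisfy
$f_ig_i-f_jg_j=f_i(g_i-g_j)+g_j(f_i-f_j)$. The maximal ideal of $B$ kills its
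target, so $\delta|_{S_A}$ comes from an element of $\Der_k(S,H^2_J(S))^G=0$. Thus
every element of $S_A$ lifts to $\Gamma(X'_B)$, and we may choose
$u:P_B\to\Gamma(X'_B)$ over $p$.

By the assumption on $T^1$, the map $\bar\rho_u$ is the restriction to $I$ of an
invariant derivation $P\to\Gamma(X')/S$. Lift this to
$D\in\Der_k(P,\Gamma(X'))^G$. Then $\bar\rho_{u-\eps D}=0$ by \eqref{change}, and
by Lemma \ref{image} the image of $u-\eps D$ is the required lifting.

(b) By the given isomorphism and (F2), we may regard both $S^i_B$ as subalgebras
of one ring $\Gamma(X'_B)$. Choose $u_i:P_B\to S^i_B$ over $p$. These maps are
onto by Lemma \ref{quot}, so $\bar\rho_{u_i}=0$ by Lemma \ref{image}. Write
$u_2=u_1+\eps D$. By \eqref{change}, the derivation $P\to\Gamma(X')/S$ induced by
$D$ kills $I$. It therefore lies in $\Der_k(S,H^1_J(S))^G=0$. Hence
$\eps D(P)\subseteq\eps S\subseteq S^1_B\cap S^2_B$, and $S^1_B=S^2_B$.
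\end{proof}

\subsection{From liftings of $X$ to liftings of $X'$}

Assume in this subsection that $\depth_Z\CS\ge2$, and fix a lifting $X_B$ of
$X_A$. A \emph{lifting over $X_B$} is a lifting $X'_B$ of $X'_A$ with a
$G$-invariant $B$-morphism $X'_B\to X_B$ extending $X'_A\to X_A$. By (F1), $X_B$
is then the quotient of $X'_B$.

We first work over an affine open $\Spec C\subseteq X$. Let $\Spec T$ be its
inverse image in $X'$, and let $C_B$ and $T_A$ be the corresponding rings for
$X_B$ and $X'_A$. Put
\[
W=U'\cap\Spec T,\qquad\Omega=\Omega^1_{T/C},\qquad H=H^1(W,\CO_W),\qquad
Q=\coker(\Omega\to T\otimes\fg^*).
\]
The depth assumption says that $T=\Gamma(W)$. The modules $H$ and $Q$ are the
sections of $\mathcal H^2_Z(\CS)$ and $\CQ$ over $\Spec C$. Since $T$ is
noetherian and $Q$, $\Omega$ are finitely generated, the sheaves
$\mathcal Hom_\CS(\CQ,\mathcal H^2_Z(\CS))$ and
$\mathcal Ext^2_\CS(\Omega^1_{\CS/\CO_X},\CS)$ are quasi-coherent, with sections
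$\Hom_T(Q,H)$ and $\Ext^2_T(\Omega,T)$.

The next two formulas were found in \cite[Lemmas 5.7 and 5.11]{CK}. One exact
sequence gives both.

\begin{lemma}\label{euler}
There are equivariant isomorphisms $\Der_C(T,T)\simeq T\otimes\fg$ and
$\Ext^1_T(\Omega,T)\simeq\Hom_T(Q,H)$.
\end{lemma}

\begin{proof}
Write $\Omega=F/L$ equivariantly, with $F$ a finite free $T$-module. By Lemma
\ref{orbit} (ii), the dual sheaves form an exact sequence
$0\to\CO_W\otimes\fg\to F^\vee\to L^\vee\to0$ on $W$. Since $T=\Gamma(W)$, its
cohomology sequence is
\[
0\to T\otimes\fg\to\Hom_T(F,T)\to\Hom_T(L,T)\to H\otimes\fg\to\Hom_T(F,H).
\]
The map $\Hom_T(F,T)\to\Hom_T(L,T)$ has kernel $\Der_C(T,T)$ and cokernel
$\Ext^1_T(\Omega,T)$. The last map is $\Hom_T(-,H)$ applied to
$F\to T\otimes\fg^*$, so its kernel is $\Hom_T(Q,H)$.
\end{proof}

Choose a finite-dimensional $G$-module $V$ and an equivariant linear map
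$V\to T_A$ such that $p:P_B=C_B\otimes\Sym V\to T_A$ is onto. We use the notation
of Section \ref{remsec}, with $T$ in place of $S$. Let $N$ be $K\otimes_{P_B}T$
modulo the elements that vanish on $W$, and let $e\in N$ be the class of $\eps$.
As $T=\Gamma(W)$, every $P_B$-linear map from $K$ to a free $T$-module factors
through $N$. This applies to remainders $K\to T$, and to the map
$d:K\to T\otimes V$ given by differentiation relative to $C_B$.

\begin{lemma}\label{exact}
The following sequence is exact:
\begin{equation}\label{four}
0\to T\xrightarrow{\ e\ }N\xrightarrow{\ d\ }T\otimes V\to\Omega\to0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{KI}, the quotient of $K\otimes_{P_B}T$ by the class of $\eps$ is
$I/I^2$. The conormal sequence therefore gives exactness at the last two terms. On
$W$, where $T$ is smooth over $C$, it also gives exactness at $N$.

Near a point of $W$, choose $f_1,\dots,f_c\in K$ whose images generate $I$ and have
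independent differentials. There $K=(\eps,f_1,\dots,f_c)$ by Nakayama's Lemma, and
$P_B/(f_1,\dots,f_c)$ is smooth over $C_B$ by the Jacobian criterion. So this ring
is locally a lifting of $T_A$, without regard to $G$. Its remainder takes $e$ to
$1$. Thus $T\to N$ is injective on $W$, and hence injective.

Finally, an element of $\ker d$ equals $te$ on $W$ for some $t\in\Gamma(W)=T$. By
the definition of $N$ it is then equal to $te$.
\end{proof}

\begin{proposition}\label{lift}
Assume that $\mathcal Hom_\CS(\CQ,\mathcal H^2_Z(\CS))^G=0$.
\begin{itemize}
\item[\textup{(a)}] If $H^0(X,\mathcal Ext^2_\CS(\Omega^1_{\CS/\CO_X},\CS)^G)=0$
and $H^2(X,(\CS\otimes\fg)^G)=0$, then $X'_A$ has a lifting over $X_B$.
\item[\textup{(b)}] If $H^1(X,(\CS\otimes\fg)^G)=0$, then any two such liftings
are isomorphic over $X_B$.
\end{itemize}
\end{proposition}

\begin{proof}
On each affine open put $L=d(N)\simeq N/Te$.

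\emph{Local existence in case} (a). The equivariant extension \eqref{four} has a
class in $\Ext^2_T(\Omega,T)^G$. This class does not depend on $V$, because the
sequences for $V_1$ and $V_2$ both map to the one for $V_1\oplus V_2$ by the
identity at both ends. It also commutes with localizing $C$. So these classes form
a global section of $\mathcal Ext^2_\CS(\Omega^1_{\CS/\CO_X},\CS)^G$, and they
vanish by assumption. As $T\otimes V$ is free, this means that
$0\to T\to N\to L\to0$ splits. Choose $\rho\in\Hom_T(N,T)$ with $\rho(e)=1$. Its
invariant part again takes $e$ to $1$, and Lemma \ref{quot} turns it into a
lifting of $T_A$. This is a quotient of $P_B$, hence a lifting over $C_B$.

\emph{Local uniqueness.} Given two liftings $T^1_B,T^2_B$ over $C_B$, choose
equivariant $C_B$-algebra maps $u_i:P_B\to T^i_B$ over $p$. The difference
$\rho_{u_2}-\rho_{u_1}$ kills $e$, so it lies in $\Hom_T(L,T)^G$. By Lemma
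\ref{euler} we have $\Ext^1_T(\Omega,T)^G=0$. Hence the difference extends to some
\[
D\in\Hom_T(T\otimes V,T)^G=\Der_C(P,T)^G .
\]
Then $u_1+\eps D$ and $u_2$ have the same remainder by \eqref{change}, so
$T^1_B\simeq T^2_B$ over $C_B$ by Lemma \ref{quot}.

\emph{Gluing.} The automorphisms of a lifting over $C_B$ are the maps $1+\eps D$
with $D\in\Der_C(T,T)^G$. By Lemma \ref{euler} they are the sections of the
quasi-coherent sheaf $(\CS\otimes\fg)^G$. This identification is compatible with
restriction and with isomorphisms of liftings.

Cover $X$ by affine opens $X_i$. Their intersections are affine, even if $X$ is
not separated. Indeed, such an intersection has affine inverse image in the
separated scheme $X'$. A quasi-coherent sheaf $\mathcal F$ on it is a summand of
$\pi_*\pi^*\mathcal F$, so has no higher cohomology, and Serre's criterion applies.

For (a), choose liftings over the $X_i$ and isomorphisms $\varphi_{ij}$ between
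them over $X_i\cap X_j$. The automorphisms
$\varphi_{ij}\varphi_{jl}\varphi_{il}^{-1}$ form a \v{C}ech $2$-cocycle in
$(\CS\otimes\fg)^G$. It is a coboundary, so after correcting the $\varphi_{ij}$
the liftings glue. For (b), choose isomorphisms over the $X_i$. Their differences
form a $1$-cocycle, which is a coboundary, so after correction they glue.
\end{proof}

\subsection{Results}

We can now prove \cite[Theorem 5.19]{CK}.

\begin{theorem}\label{def}
Let $(X,Z,S,J)$ be a $G$-quadruple with $\depth_Z\CS\ge2$. The map
$\Def^G_S\to\Def_X$ is smooth provided that
\begin{itemize}
\item[\textup{(i)}] $\mathcal Hom_\CS(\CQ,\mathcal H^2_Z(\CS))^G=0$,
\item[\textup{(ii)}] $H^0(X,\mathcal Ext^2_\CS(\Omega^1_{\CS/\CO_X},\CS)^G)=0$,
\item[\textup{(iii)}] $H^2(X,(\CS\otimes\fg)^G)=0$,
\item[\textup{(iv)}] $T^1(S/k;H^1_J(S))^G=0$ and $\Der_k(S,H^2_J(S))^G=0$.
\end{itemize}
It is an isomorphism if in addition
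\begin{itemize}
\item[\textup{(v)}] $H^1(X,(\CS\otimes\fg)^G)=0$,
\item[\textup{(vi)}] $\Der_k(S,H^1_J(S))^G=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Smoothness may be checked on small extensions. So let $S_A$ be a deformation and
$X_B$ a lifting of its quotient. By (i)--(iii) and Proposition \ref{lift} (a),
there is a lifting $X'_B$ over $X_B$. By (iv) and Proposition \ref{extend} (a), it
is the restriction of a lifting $S_B$ of $S_A$. Then $S_B$ maps to $X_B$. Thus the
comparison map is smooth, and in particular surjective.

Assume also (v) and (vi). To get injectivity, we show by induction on the length
of $B$ that every isomorphism $\varphi$ between the quotients of two deformations
$S^1_B,S^2_B$ is induced by an isomorphism $S^1_B\simeq S^2_B$. This is clear for
$B=k$. Otherwise choose a small extension $B\to A$. By induction we may identify
$S^1_A$ with $S^2_A$ so that $\varphi$ reduces to the identity. Through $\varphi$,
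the restrictions of $S^1_B$ and $S^2_B$ to $X'$ become liftings over the same
$X_B$. They are isomorphic over $X_B$ by Proposition \ref{lift} (b), and this
isomorphism extends to $S^1_B\simeq S^2_B$ by Proposition \ref{extend} (b).
\end{proof}

\begin{remark}
Characteristic $0$ was used only in Lemma \ref{orbit} (ii), to make the orbit maps
\'etale. So Theorem \ref{def} holds in any characteristic if the scheme-theoretic
stabilizers of the closed points of $U'$ are reduced.
\end{remark}

\end{document}
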